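\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zxz}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\kabcd}{\kzxz{a}{b}{c}{d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\frake}{\mathfrak e}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Gl}{\operatorname{GL}}

\begin{document}

\title[On the Bruinier--Bundschuh isomorphism]{On the Bruinier--Bundschuh isomorphism for lattices of prime discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
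\maketitle

\section{Introduction}

Let $L$ be an even lattice whose discriminant group $L'/L$ has odd prime order $p$. Bruinier and Bundschuh proved that, in weights of the appropriate parity, modular forms for the Weil representation $\rho$ of $L$ correspond bijectively to certain scalar valued modular forms for $\Gamma_0(p)$. These are the forms with quadratic character whose Fourier coefficients vanish on one of the two non-zero square classes modulo $p$ (\cite{BB} Theorem 5). Their explicit description of the automorphic products of Borcherds \cite{Bo} on Hilbert modular surfaces rests on this isomorphism.

The hard part is to pass from a scalar valued form $f$ to a vector valued form $F$. In \cite{BB} one induces from $\Gamma_0(p)$ to $\Sl_2(\Z)$ and obtains a Fourier expansion that involves $f$ at both cusps. Following Krieg \cite{Kr}, the cusp $0$ is then eliminated by a relation between the Hecke operator $U_p$ and the Fricke involution. This relation is derived from a formula for the quadratic twist of $f$ and from Hecke's vanishing lemma for forms supported on the multiples of $p$. Zhang's generalization to composite level \cite{Zh1,Zh2} takes the same route. In the variant for twisted component sums due to Schwagenscheidt and Williams \cite{SW}, an Atkin--Lehner condition is part of the definition of the scalar valued space.

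In this note we give a shorter proof of the full theorem (see Theorem \ref{main}). We define $F$ by its expected Fourier expansion and regard the components of the error $F\mid S-\rho(S)F$ as the coefficients of a polynomial of degree less than $p$. The modularity of $f$ forces this polynomial to vanish at the primitive $p$-th roots of unity, so all its coefficients are equal. One of them is zero, because the quadratic form on $L'/L$ omits a value. Hence the error vanishes. No Hecke operator, twist or vanishing lemma is needed, and the relation between the two cusps becomes a corollary. Gauss sums enter only through the standard Lemma \ref{weil}, which is quoted in \cite{BB} and proved here for completeness.

Several ingredients come from earlier work. Defining $F$ by its expansion and checking the generators goes back to Eichler and Zagier (\cite{EZ} \S5). The closest arguments are those of Kim (\cite{Ki} section 3) and of Cho and Choie \cite{CC} in half-integral weight. They test the transformation under $S$ against translations prime to the level, by means of Gauss sums and the rank of a matrix of roots of unity. We use the same test, but replace these computations by the observation above. Up to conjugation, the matrices in the test also occur in the proof of \cite{BB} Lemma 3. The averaging identity at the end of our proof is known for every square-free level by work of Scheithauer (\cite{Sch} section 5).

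\section{Vector valued modular forms}

Let $q(x)=\frac12(x,x)$ be the quadratic form of $L$, let $(b^+,b^-)$ be its signature, and put $r=b^+-b^-$. As $|L'/L|=p$ is odd, $r$ is even. We write $\chi_p$ for the Legendre symbol modulo $p$ and abbreviate $e(z)=e^{2\pi i z}$.

After identifying $L'/L$ with $\F_p$ we have $q(\gamma)=\alpha\gamma^2/p$ modulo $1$ for some $\alpha\in\F_p^*$. Put $\epsilon=\chi_p(\alpha)$, and let $n_\gamma\in\{0,\dots,p-1\}$ be the residue of $pq(\gamma)$ modulo $p$. Then
\begin{equation}\label{values}
\begin{gathered}
n_\gamma=n_\delta\iff\gamma=\pm\delta,\\
\{n_\gamma;\ \gamma\in L'/L\}=\{0\leq n<p;\ \chi_p(n)\neq-\epsilon\}.
\end{gathered}
\end{equation}

The group $\Sl_2(\Z)$ is generated by $T=\kzxz{1}{1}{0}{1}$ and $S=\kzxz{0}{-1}{1}{0}$. The Weil representation is its unitary representation on $\C[L'/L]=\bigoplus_\gamma\C\frake_\gamma$ determined by
\[
\rho(T)\frake_\gamma=e(q(\gamma))\frake_\gamma,\qquad
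\rho(S)\frake_\gamma=\frac1G\sum_{\delta\in L'/L}e(-(\gamma,\delta))\frake_\delta,
\qquad\text{where } G=i^{r/2}\sqrt p.
\]
Milgram's formula (\cite{MH} Appendix 4) states that $\sum_\gamma e(q(\gamma))=G$.

We call a vector $v=\sum_\gamma v_\gamma\frake_\gamma$ {\em even} if $v_{-\gamma}=v_\gamma$ for all $\gamma$. Both $\rho(T)$ and $\rho(S)$ preserve even vectors. The component sum $\sigma(v)=\sum_\gamma v_\gamma$ satisfies
\begin{equation}\label{swap}
\sigma(\rho(S)v)=\overline{G}\,v_0,\qquad (\rho(S)v)_0=\sigma(v)/G.
\end{equation}
As usual, $\Gamma_0(p)$ and $\Gamma^0(p)$ consist of the matrices $\kabcd\in\Sl_2(\Z)$ with $p\mid c$ and $p\mid b$, respectively. The following fact is well known.

\begin{lem}\label{weil}
Let $M=\kabcd$. If $M\in\Gamma^0(p)$, then $\sigma\circ\rho(M)=\chi_p(d)\sigma$. If $M\in\Gamma_0(p)$, then $\rho(M)\frake_0=\chi_p(d)\frake_0$.
\end{lem}

\begin{proof}
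For $t\in\F_p^*$ we have $\sum_\delta e(tq(\delta))=\sum_{u\in\F_p}\chi_p(u)e(t\alpha u/p)=\chi_p(t)G$. In particular $\overline G=\chi_p(-1)G$. To each non-zero row $(x,y)\in\F_p^2$ we attach the linear form
\[
\ell_{(x,y)}(v)=\begin{cases}
\chi_p(x)\sum_\gamma e(x^{-1}y\,q(\gamma))v_\gamma,& x\neq0,\\
\chi_p(y)\,G\,v_0,& x=0.
\end{cases}
\]
We claim that $\ell_{(x,y)}\circ\rho(M)=\ell_{(x,y)M}$ for all $M\in\Sl_2(\Z)$. It is enough to check the generators. For $T$ this is immediate, and for $S$ with $xy=0$ it follows from \eqref{swap}. If $xy\neq0$, we put $t=x^{-1}y$ and complete the square:
\begin{align*}
\ell_{(x,y)}(\rho(S)\frake_\gamma)
&=\frac{\chi_p(x)}{G}\sum_\delta e\big(tq(\delta-t^{-1}\gamma)-t^{-1}q(\gamma)\big)\\
&=\chi_p(y)e(-t^{-1}q(\gamma))=\ell_{(y,-x)}(\frake_\gamma).
\end{align*}
The row $(1,0)$ now gives the first assertion. The row $(0,1)$ gives the second, since $\rho$ is unitary.
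\end{proof}

The next lemma takes the place of Hecke's vanishing lemma.

\begin{lem}\label{poly}
If $v$ is even and $\sigma(\rho(T)^jv)=0$ for $j=1,\dots,p-1$, then $v=0$.
\end{lem}

\begin{proof}
The polynomial $P(X)=\sum_\gamma v_\gamma X^{n_\gamma}$ has degree at most $p-1$, and $P(e(j/p))=\sigma(\rho(T)^jv)$. So $P$ is a constant multiple of $1+X+\dots+X^{p-1}$. By \eqref{values} some exponent less than $p$ does not occur in $P$, and therefore $P=0$. The coefficient of $X^{n_\gamma}$ is $v_0$ for $\gamma=0$ and $2v_\gamma$ otherwise.
\end{proof}

For $k\in\Z$ and $M=\kabcd\in\Gl_2^+(\R)$ we put
\[
(F\mid M)(\tau)=(\det M)^{k/2}(c\tau+d)^{-k}F(M\tau),
\]
where $F$ is a scalar or vector valued function on the upper half-plane $\H$. The space $\calA_{k,\rho}$ consists of the holomorphic functions $F=\sum_\gamma F_\gamma\frake_\gamma$ on $\H$ that satisfy $F\mid M=\rho(M)F$ for all $M\in\Sl_2(\Z)$ and have an expansion
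\begin{equation}\label{expF}
F_\gamma(\tau)=\sum_{\substack{n\equiv n_\gamma\;(p)\\ n\gg-\infty}}c(\gamma,n)e(n\tau/p).
\end{equation}
{\it As in \cite{BB}, we suppose throughout that $k\equiv r/2\pmod 2$.} Since $F\mid S^2=(-1)^kF$ and $\rho(S)^2\frake_\gamma=(-1)^{r/2}\frake_{-\gamma}$, every $F\in\calA_{k,\rho}$ then takes even values.

\section{Scalar valued modular forms}

We consider holomorphic functions $f:\H\to\C$ with an expansion
\begin{equation}\label{expf}
f(\tau)=\sum_{n\gg-\infty}a(n)e(n\tau),\qquad a(n)=0\ \text{ if }\chi_p(n)=-\epsilon.
\end{equation}
The space $A_k^\epsilon(p,\chi_p)$ consists of those that satisfy
\begin{equation}\label{law}
f\mid M=\chi_p(d)f\qquad\text{for all } M=\kabcd\in\Gamma_0(p)
\end{equation}
and are also meromorphic at the cusp $0$. The last condition means that $f\mid W_p$ is meromorphic at $\infty$, where $W_p=\kzxz{0}{-1}{p}{0}$.

To any $f$ as in \eqref{expf}, modular or not, we attach the function $F$ with components
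\begin{equation}\label{ftoF}
F_0=2\sum_{n\equiv0\;(p)}a(n)e(n\tau/p),\qquad
F_\gamma=\sum_{n\equiv pq(\gamma)\;(p)}a(n)e(n\tau/p)\quad(\gamma\neq0).
\end{equation}
These series converge normally on $\H$, since \eqref{expf} does. By \eqref{values}, the map $f\mapsto F$ is a linear bijection onto the space of holomorphic functions with even values and an expansion \eqref{expF}. Its inverse is given by
\begin{equation}\label{Ftof}
f(\tau)=\frac12\sum_{\gamma\in L'/L}F_\gamma(p\tau).
\end{equation}
We have to show that this bijection respects modularity.

\begin{prop}\label{key}
Let $f$ be as in \eqref{expf} and $F$ as in \eqref{ftoF}. Then $f$ satisfies \eqref{law} if and only if $F\mid M=\rho(M)F$ for all $M\in\Sl_2(\Z)$.
\end{prop}

\begin{proof}
We have $\sigma(F(\tau))=2f(\tau/p)$. Conjugation by $\kzxz{p}{0}{0}{1}$ carries $\Gamma_0(p)$ onto $\Gamma^0(p)$ and fixes the entry $d$. Hence \eqref{law} says that $\sigma(F\mid M)=\chi_p(d)\sigma(F)$ for $M\in\Gamma^0(p)$. By Lemma \ref{weil} this is equivalent to
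\begin{equation}\label{test}
\sigma\big(F\mid M-\rho(M)F\big)=0\qquad\text{for all } M\in\Gamma^0(p).
\end{equation}
The ``if'' part follows.

Conversely, assume \eqref{test}. The expansion of $F$ shows that $F\mid T=\rho(T)F$, so it remains to prove that $D=F\mid S-\rho(S)F$ vanishes. For $1\leq j\leq p-1$ choose an integer $l$ with $jl\equiv1\pmod p$. Then
\[
M=T^jST^l=\zxz{j}{jl-1}{1}{l}\in\Gamma^0(p),\qquad
F\mid M-\rho(M)F=\rho(T)^jD\mid T^l.
\]
Thus $\sigma(\rho(T)^jD(\tau))=0$ for all these $j$ and all $\tau\in\H$. As $D(\tau)$ is even, Lemma \ref{poly} gives $D=0$.
\end{proof}

Suppose that the equivalent conditions of the proposition hold. By \eqref{Ftof} and \eqref{swap},
\[
f\mid W_p=\tfrac12p^{-k/2}\sigma(F\mid S)=\tfrac12p^{-k/2}\sigma(\rho(S)F)=\tfrac12p^{-k/2}\,\overline G\,F_0.
\]
This yields the relation between the two cusps (cf.~\cite{BB} Lemma 3 and Corollary 4).

\begin{cor}\label{cusp}
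If $f$ satisfies \eqref{expf} and \eqref{law}, then
\begin{equation}\label{fricke}
i^{r/2}p^{(k-1)/2}f\mid W_p=\tfrac12F_0=\sum_na(pn)e(n\tau).
\end{equation}
In particular $f\in A_k^\epsilon(p,\chi_p)$. If $f$ is holomorphic at $\infty$, or vanishes there, then the same is true at $0$.
\end{cor}

We can now prove Theorem 5 of \cite{BB}, where the two maps are defined by the formulas \eqref{down} and \eqref{up} below.

\begin{thm}\label{main}
The maps \eqref{ftoF} and \eqref{Ftof} are mutually inverse isomorphisms between $A_k^\epsilon(p,\chi_p)$ and $\calA_{k,\rho}$. They are also given by
\begin{align}
\label{down}
f&=\tfrac12\,i^{r/2}p^{(1-k)/2}F_0\mid W_p,\\
\label{up}
F&=i^{r/2}p^{(k-1)/2}\sum_{M\in\Gamma_0(p)\backslash\Sl_2(\Z)}\big(\rho(M)^{-1}\frake_0\big)\,f\mid W_p\mid M.
\end{align}
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{key} and Corollary \ref{cusp}. Applying $W_p$ to \eqref{fricke} gives \eqref{down}, because $W_p^2$ acts as $(-1)^k=i^r$.

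By \eqref{fricke}, the right hand side of \eqref{up} equals
\[
\frac12\sum_{M\in\Gamma_0(p)\backslash\Sl_2(\Z)}(\rho(M)F)_0\;\rho(M)^{-1}\frake_0.
\]
Each term depends only on the coset of $M$, by Lemma \ref{weil} and the unitarity of $\rho$. As representatives we take the identity and the matrices $ST^j$ with $0\leq j<p$. The identity contributes $F_0\frake_0$ to the sum. The others contribute
\[
\frac1p\sum_{\gamma,\delta}\sum_{j=0}^{p-1}e\big(j(q(\delta)-q(\gamma))\big)F_\delta\,\frake_\gamma
=\sum_{\gamma}\ \sum_{\delta\in\{\gamma,-\gamma\}}F_\delta\,\frake_\gamma
=2F-F_0\frake_0.
\]
So the sum is $2F$, which proves \eqref{up}.
\end{proof}

\begin{thebibliography}{Zh2}

\bibitem[Bo]{Bo} R.~E.~Borcherds, {\em Automorphic forms with singularities on Grassmannians}, Invent. Math. {\bf 132} (1998), 491--562.

\bibitem[BB]{BB} J.~H.~Bruinier and M.~Bundschuh, {\em On Borcherds products associated with lattices of prime discriminant}, Ramanujan J. {\bf 7} (2003), 49--61; arXiv:math/0309178.

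\bibitem[CC]{CC} B.~Cho and Y.~Choie, {\em On harmonic weak Maass forms of half integral weight}, arXiv:1002.1528.

\bibitem[EZ]{EZ} M.~Eichler and D.~Zagier, {\em The theory of Jacobi forms}, Progress in Math. {\bf 55}, Birkh\"auser (1985).

\bibitem[Ki]{Ki} C.~H.~Kim, {\em Traces of singular values and Borcherds products}, arXiv:math/0305183.

\bibitem[Kr]{Kr} A.~Krieg, {\em The Maa{\ss} spaces on the Hermitian half-space of degree $2$}, Math. Ann. {\bf 289} (1991), 663--681.

\bibitem[MH]{MH} J.~Milnor and D.~Husemoller, {\em Symmetric bilinear forms}, Springer-Verlag (1973).

\bibitem[Sch]{Sch} N.~R.~Scheithauer, {\em Some constructions of modular forms for the Weil representation of $\Sl_2(\Z)$}, Nagoya Math. J. {\bf 220} (2015), 1--43.

\bibitem[SW]{SW} M.~Schwagenscheidt and B.~Williams, {\em Twisted component sums of vector-valued modular forms}, arXiv:1903.07701.

\bibitem[Zh1]{Zh1} Y.~Zhang, {\em An isomorphism between scalar-valued modular forms and modular forms for Weil representations}, arXiv:1307.4390.

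\bibitem[Zh2]{Zh2} Y.~Zhang, {\em Zagier duality and integrality of Fourier coefficients for weakly holomorphic modular forms}, arXiv:1308.1037.

\end{thebibliography}

\end{document}
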